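\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\bP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cL{{\mathcal L}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cS{{\mathcal S}}
\def\cZ{{\mathcal Z}}
\def\cP{{\mathcal P}}
\def\l{{\lambda}}
\newcommand{\an}{{\mathrm{an}}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Schubert induction in every dimension]
{Schubert induction in every dimension for Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

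\maketitle

\section{Introduction}
\label{intro}

When Schubert varieties in a Grassmannian are in general position and
meet in a finite set, the Littlewood-Richardson rule counts the points
of intersection. Vakil \cite{V1,V2} realized this rule by a sequence of
degenerations, and deduced that it has arithmetic content: the
intersection is reduced in every characteristic, and over the real or
$p$-adic numbers the flags can be chosen so that all of its points are
rational. In this paper we prove counterparts of these two statements
for intersections of arbitrary dimension.

Let $Z$ be an intersection of any number of Schubert varieties in
general position in a Grassmannian, and let $d=\dim Z$. We show that in
every characteristic $p>0$, the Frobenius map is bijective on all of the
groups $H^i(Z,\cO_Z)$. We also show that over every non-archimedean
field, the flags can be chosen so that $H^d(Z,\cO_Z)$ is spanned by
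topological cohomology classes of the Berkovich space of $Z$. For $d=0$
these are Vakil's reducedness theorem and the non-archimedean case of his
rationality theorem. For $d=1$ they say that a general Schubert curve is
ordinary, and that every family of Schubert curves contains Mumford
curves. Over the complex numbers, it follows that a smooth $Z$ has a
degeneration whose monodromy has $h^{d,0}(Z)$ Jordan blocks of the largest
possible size $d+1$. We also find that each $K$-theoretic
Littlewood-Richardson coefficient is, up to sign, the dimension of a single
mod $p$ \'etale cohomology group.

There are many proofs of the classical rule; a short one, which derives
it from the Pieri formula by sliding tableaux, was given by Buch, Kresch,
and Tamvakis \cite{BKT}. Lam \cite{La} and Hodges and Yin \cite{HY} have
recently found counting rules for all flag varieties of type $A$. The
latter paper also proves that general Schubert cells in these varieties
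meet transversely in every characteristic, extending results of Belkale
\cite{Bel} and Vakil for Grassmannians. Less is known about the global
geometry of intersections of positive dimension. Their Euler
characteristics are computed by Buch's rule \cite{Bu}, whose alternating
signs were explained in characteristic zero by Brion \cite{Br}. Levinson
\cite{Le} and Gillespie and Levinson \cite{GL} described the real loci of
Schubert curves for osculating flags by means of jeu de taquin. For complete
intersections in projective space, generic ordinarity is a theorem of
Illusie \cite{I}. We do not know of earlier results on the Frobenius action
or the non-archimedean degeneration of arbitrary Schubert intersections.

The degenerations that we use are Vakil's, in the form given to them by
Knutson \cite{K1,K2}, who showed that the limits are reduced schemes; we
include a short proof. The new ingredient is an induction principle for
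properties of projective schemes that are open in flat families and pass
to unions, together with the observation that the two properties above are
of this kind. We should say plainly what the method does not do. It gives
no new counting rule, it concerns the cohomology of the structure sheaf
and not all of the Hodge groups, and it stops at Grassmannians of type $A$.
The corresponding statements for flag varieties, and for the isotropic
Grassmannians of \cite{BKT}, are not proved here, and one of them is false
in characteristic two.

\section{Schubert induction for type $A$ Grassmannians}
\label{indsec}

Let $L$ be a field and $X=G(k,n)$ the Grassmannian over $L$, with its
action of $G=GL_n$. We represent a point of $X$ as the row space of a
$k\times n$ matrix. The columns $c_1,\ldots,c_n$ are then sections of the
dual of the tautological bundle $S$. For a set $I$ of columns and $r\geq 0$,
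let $X(I,r)$ be the closed subscheme on which all wedge products of $r+1$
columns from $I$ vanish. For $i<j$, let $u_{ij}(t)\in G$ be the operation
that adds $t\,c_i$ to $c_j$. These operations and the diagonal torus
generate a Borel subgroup $B$. By a {\em Schubert variety} we mean the
closure of a $B$-orbit; it is an intersection of schemes $X([1,b],r)$. If
$w_0$ reverses the order of the columns and $\Omega$ is a Schubert variety,
then $w_0\Omega$ is an intersection of schemes $X([a,n],r)$. Schubert
varieties are normal and Cohen-Macaulay, and their structure sheaves have no
higher cohomology \cite{BK}.

We require two results of Knutson, Lam, and Speyer, which are valid over an
algebraically closed field of any characteristic. A {\em cyclic interval} is
a set of consecutive elements of $\{1,\ldots,n\}$, read modulo $n$; an
{\em interval} is a set $[a,b]$ with $1\leq a\leq b\leq n$.
\begin{enumerate}
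\item[(A)] The set of points at which the ranks of all cyclic intervals of
columns take prescribed values is irreducible, if it is not empty. Its
closure, called a {\em positroid variety}, is the set where the ranks are at
most these values \cite[Thm.~5.9]{KLS1}.
\item[(B)] The scheme-theoretic intersection of two reduced unions of
positroid varieties is reduced. (In positive characteristic all positroid
varieties are compatibly split by one Frobenius splitting \cite{KLS1,KLS2},
and characteristic zero follows by reduction \cite[\S 1.2, \S 1.6]{BK}.)
\end{enumerate}
For an interval $I$, a nonempty scheme $X(I,r)$ is a translate of a Schubert
variety, hence is integral, and by (A) it is a positroid variety.

An {\em interval variety} is a geometrically integral scheme which is an
intersection of schemes $X(I,r)$ for intervals $I$. Let $\cL$ be the finite
set of all reduced unions of interval varieties, including the empty scheme.
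If $\Pi$ is an interval variety, we write $\rho_\Pi(I)$ for the rank of the
columns in $I$ at the generic point of $\Pi$. All of these schemes are
defined over the prime field, so in proving the next three statements we may
assume that $L$ is algebraically closed.

\begin{fact}
\label{fact1}
Every intersection of schemes $X(I,r)$, for intervals $I$, belongs to $\cL$.
In particular, $\cL$ is closed under scheme-theoretic intersection.
\end{fact}
\begin{proof}
Such an intersection $W$ is reduced by (B). Let $\Pi$ be one of its
components, and let $\wt W\subset G(k,n+k)$ be defined by the same conditions
on the first $n$ columns. The open subset of $G(k,n+k)$ where these columns
have rank $k$ is a vector bundle over $X$. The closure $\wt\Pi$ of the
inverse image of $\Pi$ is a component of $\wt W$, so by (A) it is cut out as
a set by its generic ranks on cyclic intervals $J$. The last $k$ columns are
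unconstrained, and hence the generic rank of $J$ is
\[
\min\bigl(k,\ \rho_\Pi(J\cap[1,n])+|J\smallsetminus[1,n]|\bigr).
\]
If $J\cap[1,n]$ is an interval or is empty, the condition on $J$ follows from
the condition on $J\cap [1,n]$. Otherwise $J$ contains all of the last $k$
columns, and the condition on $J$ is vacuous. Thus $\Pi$ is cut out by
conditions on intervals, first as a set and then, by (B), as a scheme. The
last assertion follows from this and (B).
\end{proof}

List the $N=\binom n2$ pairs $(i,j)$ with $i<j$ in order of decreasing $i$,
and for equal $i$ in order of decreasing $j$. Write $u_1,\ldots,u_N$ for the
corresponding one-parameter groups $u_{ij}$. Let $\cL_s$ consist of the
members of $\cL$ which are stable under $u_1,\ldots,u_s$. This set is closed
under unions and intersections, and contains the components of each of its
members. We have $\cL_0=\cL$, while $\cL_N$ consists of the unions of
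Schubert varieties.

Let $\cI_s$ be the set of intervals $[a,b]$ such that either $a=1$, or
$(a-1,b)$ is not among the first $s$ pairs. The operation $u_{ij}$ preserves
the span of the columns in $[a,b]$ unless $i<a\leq j\leq b$, and in that case
$(a-1,b)$ is equal to $(i,j)$ or precedes it. Therefore $X(I,r)\in\cL_s$ for
every $I\in\cI_s$. The converse is as follows.

\begin{fact}
\label{fact2}
An interval variety $\Pi\in\cL_s$ is the intersection of the schemes
$X(I,\rho_\Pi(I))$ for $I\in\cI_s$.
\end{fact}
\begin{proof}
Write $\rho=\rho_\Pi$, and suppose that $[a,b]\notin\cI_s$, so that $\Pi$ is
stable under $u_{a-1,b}$. If $\rho([a,b])>\rho([a,b-1])$, then the condition
on $[a,b]$ follows from the condition on $[a,b-1]$ (which is vacuous if
$a=b$). Otherwise, at a general point of $\Pi$ the vector $c_b+t\,c_{a-1}$
lies in the span of $c_a,\ldots,c_{b-1}$ for all $t$. Then
$\rho([a-1,b])=\rho([a,b])$, and the condition on $[a,b]$ follows from the
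condition on $[a-1,b]$. Induction on $a+b$ gives the equality of sets, and
(B) gives the equality of schemes.
\end{proof}

The next proposition is due to Knutson \cite{K1,K2}, following Vakil
\cite{V1}.

\begin{prop}
\label{degprop}
For each interval variety $\Pi\in\cL_{s-1}$ there is a closed subscheme
$\cD\subset X\times\bP^1$, flat over $\bP^1$, whose fiber over $t\neq\infty$
is $u_s(t)\Pi$ and whose fiber over $\infty$ belongs to $\cL_s$.
\end{prop}
\begin{proof}
If $\Pi\in\cL_s$ we take the constant family, so assume otherwise. Let
$u_s=u_{ij}$, so that $\cI_{s-1}=\cI_s\cup\{[i+1,j]\}$, and set
$r=\rho_\Pi([i+1,j])$. Choose a component $Y$, containing $\Pi$, of the
intersection of the $X(I,\rho_\Pi(I))$ for $I\in\cI_s$. Then $Y\in\cL_s$ by
Fact \ref{fact1}, and
\[
\Pi=Y\cap X([i+1,j],r)
\]
by Fact \ref{fact2}. The intervals $[i,j]$ and $[i,j-1]$ belong to $\cI_s$,
as does $[i+1,j-1]$ if it is not empty. Hence on $Y$ the columns in
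$[i+1,j-1]$ have rank at most $r$, and those in $[i,j]$ have rank at most
$r+1$.

Let $\cE$ be a direct sum of copies of $\bigwedge^{r+1}S|_Y$, one for each
$r$-element subset $A$ of $[i+1,j-1]$, and let $c_A$ be the wedge product of
the columns in $A$. Define $\phi,\psi:\cE\to\cO_Y$ to be the maps with
components $c_A\wedge c_j$ and $c_A\wedge c_i$, respectively. The zero scheme
of $\phi-t\psi$ is $u_s(t)\Pi$, and the zero scheme of $\psi$ is
$Y\cap X([i,j-1],r)$, which belongs to $\cL_s$. Since $\Pi$ is not stable
under $u_s$, we have $\psi\neq 0$ and $\Pi\neq Y$, so every nontrivial linear
combination of $\phi$ and $\psi$ is nonzero.

As $\psi\neq 0$, at the generic point of $Y$ the columns in $[i+1,j-1]$ have
rank $r$, and together with $c_i$ they span a space of dimension $r+1$. This
space must contain $c_j$. It follows that $\phi=f\psi$ for a rational function
$f$ on $Y$. The image of $\alpha\phi+\beta\psi$ is therefore the ideal sheaf
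$(\alpha f+\beta)\psi(\cE)$, which is isomorphic to $\psi(\cE)$ for all
$[\alpha:\beta]\in\bP^1$. The zero schemes of these maps thus have the same
Hilbert polynomial, and form the required flat family.
\end{proof}

\begin{example}
In $G(2,4)$, the variety $\Pi=X([1,2],1)\cap X([3,4],1)$ is a smooth quadric
surface. It is stable under $u_1=u_{34}$ but not under $u_2=u_{24}$. Here
$Y=X([1,2],1)$, and the limit is
\[
X([1,2],1)\cap X([2,3],1)=X([2,2],0)\cup X([1,3],1),
\]
a union of two planes meeting along a line.
\end{example}

From now on $L$ is either algebraically closed, or {\em non-archimedean},
that is, complete for a nontrivial non-archimedean absolute value. For an
$L$-variety $T$, we give $T(L)$ the Zariski topology in the first setting and
the topology of the absolute value in the second. In both settings, a
nonempty open set of $L$-points of a smooth geometrically irreducible variety
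is Zariski dense. We say that a property $\cP$ of projective $L$-schemes,
invariant under isomorphism, is {\em inductive} if the following conditions
hold.
\begin{enumerate}
\item[(i)] In a flat projective family over an $L$-variety $T$, the set of
points of $T(L)$ whose fiber has $\cP$ is open.
\item[(ii)] Suppose that $Z$ is the scheme-theoretic union of closed
subschemes $Z_1$ and $Z_2$, with $\dim(Z_1\cap Z_2)<\dim Z$. If $Z_1$, $Z_2$,
and $Z_1\cap Z_2$ have $\cP$, then so does $Z$.
\item[(iii)] Schubert varieties and the empty scheme have $\cP$.
\end{enumerate}
Fix Schubert varieties $\Omega_1,\ldots,\Omega_m$. For $W\in\cL$ and
$g=(g_1,\ldots,g_m)\in G(L)^m$, set
\[
Z_g(W)=W\cap g_1\Omega_1\cap\cdots\cap g_m\Omega_m,
\qquad
e(W)=\dim W-\sum_a\codim\Omega_a .
\]
Taking $W$ to be a Schubert variety gives an arbitrary Schubert intersection.

\begin{thm}
\label{indthm}
If $\cP$ is inductive, then there is a nonempty open set of $g\in G(L)^m$
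such that $Z_g(W)$ has $\cP$ for every $W\in\cL$.
\end{thm}
\begin{proof}
Let $\cS\subset X\times G^m$ be the scheme of pairs $(x,g)$ with
$x\in g_a\Omega_a$ for all $a$. The projection $\cS\to X$ is a locally
trivial fibration, hence is flat, and $Z_g(W)$ is the fiber of
$\cZ(W)=\cS\times_X W$ over $g$. There is a dense Zariski open subset of
$G^m$ over which every $\cZ(W)$ is flat, with fibers of dimension at most
$e(W)$.

For each of the finitely many families $\cD$ of Proposition \ref{degprop},
the scheme $\cS\times_X\cD$ is flat over $\bP^1$. It is therefore flat over
the local ring of $\bP^1\times G^m$ at the generic point of
$\{\infty\}\times G^m$, which is a discrete valuation ring with uniformizer
$1/t$. After shrinking our open set, we may assume that for each of its
points $g$, all of these schemes are flat over a neighborhood of $(\infty,g)$
in $\bP^1\times G^m$. We call the points of this open set {\em general}.

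We first show that if $g$ is general and $Z_g(\Pi)$ has $\cP$ for every
interval variety $\Pi\in\cL_s$, then $Z_g(W)$ has $\cP$ for every $W\in\cL_s$.
If $W$ is reducible, let $W_1$ be one component and $W_2$ the union of the
others. By induction on inclusion, the claim holds for $W_1$, $W_2$, and
$W_1\cap W_2$. The sequence
\[
0\to\cO_W\to\cO_{W_1}\oplus\cO_{W_2}\to\cO_{W_1\cap W_2}\to 0
\]
remains exact after pulling back to $\cS$, and then after restricting to the
fiber over $g$, by the two flatness statements. Thus $Z_g(W)$ is the
scheme-theoretic union of $Z_g(W_1)$ and $Z_g(W_2)$. If $Z_g(W_1)$ is empty
there is nothing to prove. If not, its dimension is at least $e(W_1)$, which
exceeds the dimension of $Z_g(W_1\cap W_2)$, and (ii) applies.

Let $H(m,s)$ be the assertion that, for any list of $m$ Schubert varieties,
there is a general $g\in G(L)^m$ such that $Z_g(W)$ has $\cP$ for all
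$W\in\cL_s$. By (i), the theorem follows from $H(m,0)$. The assertion
$H(0,N)$ holds by (iii) and the previous paragraph. It remains to prove two
implications.

{\em $H(m,s)$ implies $H(m,s-1)$.} Let $g$ be given by $H(m,s)$. For each
interval variety $\Pi\in\cL_{s-1}$, with its family $\cD$, the fiber of
$\cS\times_X\cD$ over $(\infty,g)$ has $\cP$. By (i), there is a neighborhood
of $(\infty,g)$ in $(\bP^1\times G^m)(L)$ over which the fibers of all of
these families have $\cP$. This neighborhood is Zariski dense, so it contains
a point $(t,g')$ with $t\neq\infty$ for which $g''=u_s(-t)g'$ is general. The
fiber over $(t,g')$ is isomorphic to $Z_{g''}(\Pi)$. Hence $g''$ satisfies
$H(m,s-1)$.

{\em $H(m-1,0)$ implies $H(m,N)$.} Let $h=(h_2,\ldots,h_m)$ be given by
$H(m-1,0)$ for the list $\Omega_2,\ldots,\Omega_m$, and put $g=(w_0,h)$. If
$\Pi$ is a Schubert variety, then the Richardson variety
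$R=\Pi\cap w_0\Omega_1$ belongs to $\cL$, and is either empty or of dimension
$\dim\Pi-\codim\Omega_1$. Thus $Z_g(\Pi)=Z_h(R)$ has $\cP$, and is empty or of
dimension $e(\Pi)$. The scheme $\cZ(\Pi)$ is Cohen-Macaulay of pure dimension
$e(\Pi)+\dim G^m$, so it is flat over a neighborhood of $g$. By (i), the
schemes $Z_{g'}(\Pi)$ have $\cP$ for all Schubert varieties $\Pi$ and all $g'$
near $g$. Any general $g'$ near $g$ satisfies $H(m,N)$.
\end{proof}

\section{Ordinarity in positive characteristic}
\label{ordsec}

In this section $L$ is algebraically closed of characteristic $p>0$. We call
a projective $L$-scheme $Z$ {\em ordinary} if the Frobenius map is bijective
on $H^i(Z,\cO_Z)$ for every $i$. A finite scheme is ordinary if and only if
it is reduced, and for smooth curves this is the usual notion.

\begin{thm}
\label{ordthm}
For all $g$ in a dense open subset of $G^m$ and all $W\in\cL$, the scheme
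$Z_g(W)$ is reduced and ordinary. In particular, a general intersection of
Schubert varieties in a Grassmannian is ordinary in every positive
characteristic.
\end{thm}
\begin{proof}
We check that being reduced and ordinary is inductive. Let $f:\cZ\to T$ be
flat and projective. The set of points with geometrically reduced fiber is
open. The complex $C=Rf_*\cO_\cZ$ is perfect, and its formation commutes with
derived base change. Frobenius induces a map $LF_T^*C\to C$, whose derived
fiber at a point is the linearization of Frobenius on the cohomology of the
fiber of $f$. The cone of this map is a perfect complex, and the fiber of $f$
is ordinary exactly at the points outside its support. This proves (i).

In the situation of (ii), we have an exact sequence
\begin{equation}
\label{mveq}
0\to\cO_Z\to\cO_{Z_1}\oplus\cO_{Z_2}\to\cO_{Z_1\cap Z_2}\to 0
\end{equation}
which is compatible with Frobenius. It shows that $Z$ is reduced, and the
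five lemma shows that $Z$ is ordinary. Finally, (iii) holds because the only
cohomology of the structure sheaf of a Schubert variety is $H^0=L$.
\end{proof}

We now relate this to the Littlewood-Richardson coefficients. Let
$\Omega_\l$ be the Schubert variety of codimension $|\l|$ indexed by a
partition $\l$ in the $k\times(n-k)$ rectangle, and let $\l^\vee$ be the
complementary partition. The coefficients $c^\nu_{\l\mu}$ of \cite{Bu} are
defined by
\[
[\cO_{\Omega_\l}]\cdot[\cO_{\Omega_\mu}]
=\sum_\nu c^\nu_{\l\mu}\,[\cO_{\Omega_\nu}]
\]
in the Grothendieck ring of $X$; they are the classical coefficients when
$|\nu|=|\l|+|\mu|$. Let $\Omega^\circ_{\nu^\vee}$ be the open Schubert cell
in $\Omega_{\nu^\vee}$.

\begin{cor}
\label{kcor}
Let $d=|\nu|-|\l|-|\mu|\geq 0$. For general $g_1$ and $g_2$, the variety
$U=\Omega^\circ_{\nu^\vee}\cap g_1\Omega_\l\cap g_2\Omega_\mu$ satisfies
$H^i_c(U,\F_p)=0$ for $i\neq d$, and
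\[
(-1)^d\,c^\nu_{\l\mu}=\dim_{\F_p}H^d_c(U,\F_p).
\]
\end{cor}
\begin{proof}
Let $W=\Omega_{\nu^\vee}$, and let $\partial W$ be the reduced complement of
its open cell. Set $Z=Z_g(W)$ and $\partial Z=Z_g(\partial W)$, and let
$\cJ\subset\cO_Z$ be the ideal sheaf of $\partial Z$. The classes
$[\cO_W]-[\cO_{\partial W}]$ form the dual basis to the Schubert structure
sheaves \cite[\S 8]{Bu}, so $c^\nu_{\l\mu}=\chi(Z,\cJ)$. By Theorem
\ref{ordthm} and the five lemma, Frobenius is bijective on every
$H^i(Z,\cJ)$.

The set $\partial W$ is the zero locus on $W$ of a Pl\"ucker coordinate $x$.
The scheme $Z$ is Cohen-Macaulay of pure dimension $d$, if it is not empty,
and $\partial Z$ has smaller dimension, so $x$ is a nonzerodivisor on $Z$.
For any $a\geq 1$, a high power of Frobenius maps $\cJ$ into the ideal
$(x^a)\cong\cO_Z(-a)$, which is contained in $\cJ$. For $i<d$ and large $a$,
Serre duality gives $H^i(Z,\cO_Z(-a))=0$. Frobenius is thus nilpotent on
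$H^i(Z,\cJ)$ for $i<d$, and these groups vanish.

Let $j:U\to Z$ be the inclusion. The Artin-Schreier sequence
$0\to j_!\F_p\to\cJ\to\cJ\to 0$ identifies $H^i_c(U,\F_p)$ with the space of
Frobenius-fixed vectors in $H^i(Z,\cJ)$. Since Frobenius is bijective, this
space has $\F_p$-dimension $\dim_L H^i(Z,\cJ)$ (see \cite{Ka}).
\end{proof}

The vanishing of $H^i(Z,\cJ)$ for $i<d$ is a positive characteristic
counterpart of the vanishing theorem used by Brion \cite{Br}. We record one
more consequence for use below.

\begin{lemma}
\label{smoothlemma}
In any characteristic, a general Schubert intersection of dimension one is
smooth.
\end{lemma}
\begin{proof}
If $W$ is a Schubert variety then $\cZ(W)$ is normal, so the generic fiber of
$\cZ(W)\to G^m$ is a regular curve. In characteristic zero we are done. In
characteristic $p$, the geometric generic fiber $C$ is reduced and ordinary,
by Theorem \ref{ordthm} and the openness established in its proof. It is
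obtained from a regular curve by a purely inseparable extension of the ground
field, so its normalization $\eta:\wt C\to C$ is a universal homeomorphism.
Hence Frobenius is nilpotent on $\delta=\eta_*\cO_{\wt C}/\cO_C$, and
$H^0(C,\delta)$ injects into $H^1(C,\cO_C)$, compatibly with Frobenius. It
follows that $\delta=0$.
\end{proof}

\begin{remark}
Theorem \ref{ordthm} fails for the Lagrangian Grassmannian $LG(2,4)$ in
characteristic two. This variety is the quadric $x_0^2+x_1x_2+x_3x_4=0$ in
$\bP^4$, and the translates of its Schubert divisor are the tangent
hyperplane sections. Every tangent hyperplane contains the point
$[1:0:0:0:0]$, and on a line through this point the quadratic form is a
square. Three general Schubert divisors therefore meet in a double point.
\end{remark}

\section{Maximal degeneration over non-archimedean fields}
\label{nasec}

In this section $L$ is any non-archimedean field, for example $\Q_p$,
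$\F_p((t))$, or $\C((t))$. A projective $L$-scheme $Z$ has a Berkovich
analytification $Z^\an$, which is a compact Hausdorff space of topological
dimension at most $\dim Z$. Coherent cohomology, and higher direct images
under projective morphisms, commute with analytification
\cite[Ch.~3]{B1}. The inclusion of the constant sheaf $L$ in the structure
sheaf thus gives natural maps
\[
\gamma_i:H^i(Z^\an,L)\longrightarrow H^i(Z,\cO_Z).
\]
We say that $Z$ is {\em maximally degenerate} if $\gamma_d$ is surjective for
$d=\dim Z$. For $d=0$, this means that $Z$ is a reduced set of $L$-rational
points.

\begin{thm}
\label{nathm}
There is a nonempty open set of $g\in G(L)^m$ such that $Z_g(W)$ is maximally
degenerate for every $W\in\cL$. In particular, for any Schubert conditions on
a Grassmannian, there is a Zariski dense set of flags over $L$ for which the
intersection is maximally degenerate.
\end{thm}

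By Theorem \ref{indthm}, this follows from the next proposition. The proof of
openness is modeled on the argument of Du Bois and Jarraud \cite{DJ} for
complex varieties.

\begin{prop}
\label{naprop}
Maximal degeneration is an inductive property.
\end{prop}
\begin{proof}
Let $f:\cZ\to T$ be flat and projective, and suppose that the fiber $\cZ_y$
over $y\in T(L)$ is maximally degenerate of dimension $d$. After shrinking
$T$, we may assume that all fibers have dimension $d$. The coherent sheaf
$R^df_*\cO_\cZ$ is then the top direct image, so its formation commutes with
base change. Choose classes $\alpha_1,\ldots,\alpha_h\in H^d(\cZ_y^\an,L)$
whose images span $H^d(\cZ_y,\cO)$.

The map $f^\an$ is a proper map of locally compact Hausdorff spaces, and its
fiber over $y$ is $\cZ_y^\an$. By the topological proper base change theorem,
the $\alpha_a$ extend to the inverse image of a neighborhood of $y$ in
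$T^\an$. Their images are sections of $(R^df_*\cO_\cZ)^\an$ on this
neighborhood which span the fiber at $y$. By Nakayama's lemma they generate
the sheaf near $y$. Restricting to the fiber over any nearby $y'\in T(L)$
shows that $\gamma_d$ is surjective for $\cZ_{y'}$. This proves (i).

For (ii), let $d=\dim Z$ and $Z_{12}=Z_1\cap Z_2$. The sequence (\ref{mveq})
and the corresponding sequence of constant sheaves give a commutative diagram
with exact rows
\[
\begin{array}{ccccccc}
H^{d-1}(Z_{12}^\an,L) & \to & H^d(Z^\an,L) & \to &
H^d(Z_1^\an,L)\oplus H^d(Z_2^\an,L) & \to & 0\\
\downarrow && \downarrow && \downarrow && \\
H^{d-1}(Z_{12},\cO) & \to & H^d(Z,\cO) & \to &
H^d(Z_1,\cO)\oplus H^d(Z_2,\cO) & \to & 0.
\end{array}
\]
Both rows end in zero because $\dim Z_{12}<d$. The outer vertical maps are
surjective: for each of the three schemes involved, either the degree equals
the dimension and the hypothesis applies, or the degree exceeds the dimension
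and the target vanishes. Hence the middle map is surjective.

For (iii), a Schubert variety of dimension $d>0$ has $H^d(\cO)=0$, and one of
dimension zero is a rational point. This completes the proof of Proposition
\ref{naprop}.
\end{proof}

Let $\wh L$ be the completion of an algebraic closure of $L$. If $Z$ is
maximally degenerate of dimension $d$, then by pulling back classes we see
that $Z_{\wh L}$ is also, and therefore
\begin{equation}
\label{bettieq}
\dim_L H^d(Z_{\wh L}^\an,L)\ \geq\ \dim_L H^d(Z,\cO_Z).
\end{equation}

\begin{cor}
\label{mumcor}
Suppose that given Schubert conditions on a Grassmannian define a curve. Over
any non-archimedean field $L$, there is a nonempty open set of flags for which
the intersection $Z$ is smooth and every component of $Z_{\wh L}$ is a Mumford
curve, that is, has a semistable reduction with only rational components.
\end{cor}
\begin{proof}
By Theorem \ref{nathm} and Lemma \ref{smoothlemma}, we may choose the flags so
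that $Z$ is smooth and maximally degenerate. The analytification of a smooth
connected projective curve over $\wh L$ retracts onto the dual graph of a
semistable reduction. The first Betti number of this graph is at most the
genus, with equality exactly when all components of the reduction are rational
\cite[Ch.~4]{B1}. By (\ref{bettieq}), equality holds for every component of
$Z_{\wh L}$.
\end{proof}

\begin{cor}
\label{moncor}
Suppose that for general complex flags, the intersection $Z$ defined by given
Schubert conditions on a Grassmannian is smooth of dimension $d$. Then there
is a family of flags, depending rationally on a parameter $t$, such that the
intersection $Z_t$ is smooth for small $t\neq 0$ and the logarithm $M$ of the
unipotent part of the monodromy on $H^d(Z_t,\Q)$ around $t=0$ satisfies
\[
\operatorname{rank} M^d=h^{d,0}(Z).
\]
\end{cor}
\begin{proof}
Take $L=\C((t))$. Since $\C(t)$ is dense in $L$, the open set of Theorem
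\ref{nathm} contains flags over $\C(t)$ for which the intersection is smooth
of dimension $d$. The rank of $M^d$ is the dimension of the weight zero
subspace $W_0$ of the limit mixed Hodge structure on $H^d$, and
$\dim W_0\leq h^{d,0}(Z)$. By a theorem of Berkovich \cite{B2}, $W_0$ is
isomorphic to $H^d(Z_{\wh L}^\an,\Q)$, so the opposite inequality is
(\ref{bettieq}).
\end{proof}

\begin{example}
Five general translates of the Schubert divisor in $G(2,5)$ meet in a curve of
genus one. Theorem \ref{ordthm} says that this curve is not supersingular, in
any positive characteristic. Corollary \ref{mumcor} says that for every prime
$p$ there are five planes of $\Q_p^5$, each of dimension three, for which its
$j$-invariant is not a $p$-adic integer.
\end{example}

\begin{remark}
Theorems \ref{ordthm} and \ref{nathm} hold for all $W\in\cL$ at once. The same
flags therefore work for all of the boundary strata obtained by strengthening
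the first Schubert condition. The type $A$ Grassmannian enters the argument
only through Fact \ref{fact1} and Proposition \ref{degprop}. Both theorems
would extend to any other flag variety which has a finite family of reduced
subschemes, containing the Richardson varieties, with these two properties.
\end{remark}

\end{document}
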